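\documentclass[11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\given}{\,|\,}
\let\leq=\leqslant
\let\geq=\geqslant

\title{A short proof of the standardness criterion\\ for monotonic Markov filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We deduce the standardness criterion of Janvresse, Laurent and de la Rue for monotonic Markov processes from one elementary inequality between conditional expectations. The method also shortens the proof of the multidimensional criterion.
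\end{abstract}

{\bf Keywords:} Standard filtration; generating parameterization; stochastic monotonicity; reversed martingale.

{\bf MSC classification:} 60G05, 60J05, 60G42.

\tableofcontents

\section{Introduction}

Standardness, introduced by Vershik (see \cite{Ver,ES}), is the property of a filtration in discrete negative time that it can be realized inside the filtration of an independent sequence. A trivial tail $\sigma$-field is necessary for this, but in general not sufficient. Janvresse, Laurent and de la Rue \cite[Theorem 3.6]{JLR} proved that it is sufficient for the filtration of a real-valued monotonic Markov process. They also showed that the process is then a function of the noise in any order-preserving representation, and that for an identifiable process only the variable at time $0$ has to be tested.

Their proof, the only one we know of, takes place in spaces of probability measures. It uses the convergence of random conditional laws, a gluing lemma, the linearity of the Kantorovich distance along the stochastic order, and a description of Vershik's iterated Kantorovich metrics.

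In Section~\ref{sec:monotonic} we prove the whole theorem without these tools. If $Z$ is a function of two independent variables $X$ and $W$ and is nondecreasing in $X$, then a three-line computation gives
\begin{equation}\label{eq:key}
\bigl\|Z-\EE[Z\given W]\bigr\|_1\;\leq\;2\,\bigl\|\EE[Z\given X]-\EE[Z]\bigr\|_1 .
\end{equation}
Take for $Z$ the present state, for $X$ a remote past state, and for $W$ the noise in between. When the tail is trivial, the right-hand side tends to $0$, so the noise determines $Z$. The identifiable case needs one more remark: an identifiable increasing kernel preserves strictly increasing functions. The only results we quote in this proof are Kolmogorov's extension theorem, his $0$-$1$ law, and the $L^1$ convergence of reversed martingales.

Two ingredients come from \cite{JLR}. The first is to run the recursion from different starting points with the same noise, as in the algorithm of Propp and Wilson \cite{PW}. The second is that the $L^1$ distance between two ordered variables is the difference of their means \cite[proof of Lemma 3.11]{JLR}; a similar principle underlies synchronization for order-preserving random dynamical systems \cite{CS,FGS}. The simplification comes from averaging over the starting point and following the conditional mean of a single function instead of a conditional law. Without monotonicity, a trivial tail does not force the noise to determine the process; see Brossard and Leuridan \cite{BL}.

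Section~\ref{sec:multi}, which is not needed for the main theorem, treats the multidimensional criteria of \cite{JLR} in the same way.

\subsection{Standardness}

Filtrations are indexed by the integers $n\leq0$, and all $\sigma$-fields are completed. A filtration $\FF$ is \emph{Kolmogorovian} if $\FF_{-\infty}:=\bigcap_n\FF_n$ is trivial. It is \emph{immersed} in $\GG$ if $\FF_n\subset\GG_n$ for all $n$, and $\FF_n$ and $\GG_{n-1}$ are conditionally independent given $\FF_{n-1}$.

\begin{definition}
A filtration is \emph{standard} if, up to isomorphism, it is immersed in the filtration of a sequence of independent random variables.
\end{definition}

For the filtration of a process, ``up to isomorphism'' means that the process may be replaced by a \emph{copy}, that is, a process with the same law on any probability space. As in \cite{JLR}, the existence of a parameterization is also understood in this sense.

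\subsection{Generating parameterizations}

\begin{definition}
Let $(U_n)_{n\leq0}$ be a sequence of random variables, with natural filtration $\UU$. It is a \emph{parameterization} of $\FF$ if, for all $n$, the variable $U_n$ is independent of $\FF_{n-1}\vee\UU_{n-1}$ and $\FF_n\subset\FF_{n-1}\vee\sigma(U_n)$. It is \emph{generating} if moreover $\FF_n\subset\UU_n$ for all $n$.
\end{definition}

The next fact is well known \cite[Lemma 1.5]{JLR}. We include its proof.

\begin{lemma}\label{lem:param}
A filtration with a generating parameterization is standard.
\end{lemma}

\begin{proof}
For $B\in\FF_{n-1}$ and $C\in\sigma(U_n)$, the variable $\PP(B\cap C\given\UU_{n-1})=\mathbf 1_B\,\PP(C)$ is $\FF_{n-1}$-measurable. By a monotone class argument, so is $\PP(D\given\UU_{n-1})$ for every $D$ in $\FF_{n-1}\vee\sigma(U_n)$, and in particular for $D\in\FF_n$. Thus $\FF$ is immersed in $\UU$.
\end{proof}

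\section{Monotonic Markov processes}\label{sec:monotonic}

Let $(X_n)_{n\leq0}$ be a Markov process, not assumed homogeneous, and let $\FF$ be its filtration. The variable $X_n$ has law $\mu_n$ and takes its values in a Borel set $A_n\subset\RR$. We write $P_n$ for the transition kernel from $A_{n-1}$ to $A_n$, and $P_n\varphi(x):=\int\varphi(z)\,P_n(x,dz)$.

\subsection{Monotonicity and increasing representations}\label{sec:repr}

\begin{definition}
The process is \emph{monotonic} if, for all $n$ and all $x\leq y$ in $A_{n-1}$, there are random variables $\xi\leq\eta$ with laws $P_n(x,\cdot)$ and $P_n(y,\cdot)$. It is \emph{identifiable} if all the maps $x\mapsto P_n(x,\cdot)$ are one-to-one.
\end{definition}

\begin{definition}
An \emph{increasing representation} of the process, or of a copy of it, consists of a parameterization $(U_n)_{n\leq0}$ of its filtration and of measurable functions $f_n$ with values in $A_n$ such that:
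\begin{itemize}
\item $X_n=f_n(X_{n-1},U_n)$, and $f_n(x,U_n)$ has law $P_n(x,\cdot)$ for each $x\in A_{n-1}$;
\item for each pair $x\leq y$ in $A_{n-1}$, we have $f_n(x,U_n)\leq f_n(y,U_n)$ almost surely.
\end{itemize}
\end{definition}

Every monotonic process has an increasing representation. Indeed, the quantile functions
\[
f_n(x,u):=\inf\bigl\{t: P_n\bigl(x,(-\infty,t]\bigr)\geq u\bigr\},\qquad 0<u<1,
\]
are nondecreasing in $x$ and send Lebesgue measure to $P_n(x,\cdot)$. (Values outside $A_n$, which occur for a null set of $u$, are replaced by a fixed point of $A_n$.) For $m<0$, start from $X_m$ with law $\mu_m$, and run the recursion with uniform variables $U_{m+1},\dots,U_0$, all these variables being independent. The resulting laws of $(X_n,U_n)_{m<n\leq0}$ are consistent as $m$ varies, and Kolmogorov's extension theorem gives the representation.

\subsection{The criterion}

Here is \cite[Theorem 3.6]{JLR}. We have added condition (f), through which both assertions will be proved.

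\begin{thm}\label{thm:main}
Let $(X_n)_{n\leq0}$ be a real-valued monotonic Markov process, with filtration $\FF$.
\begin{enumerate}[1)]
\item The conditions below are equivalent.
\begin{enumerate}[(a)]
\item $\FF$ is standard.
\item $\FF$ has a generating parameterization.
\item In every increasing representation, the parameterization is generating.
\item $\LL(X_n\given\FF_{-\infty})=\LL(X_n)$ almost surely, for all $n\leq0$.
\item $\FF$ is Kolmogorovian.
\item For all $n\leq0$ there is a strictly increasing $\varphi_n\colon A_n\to\RR$ such that $\varphi_n(X_n)$ is integrable and $\EE[\varphi_n(X_n)\given\FF_{-\infty}]$ is almost surely constant.
\end{enumerate}
\item If the process is identifiable, they are also equivalent to the single condition that $\LL(X_0\given\FF_{-\infty})=\LL(X_0)$ almost surely.
\end{enumerate}
\end{thm}

The proof needs one tool.

\subsubsection*{Tool: an inequality for monotone functions}

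\begin{lemma}\label{lem:key}
Let $X$ and $W$ be independent, with $X$ taking its values in a Borel set $A\subset\RR$. Let $g$ be a measurable function such that $Z:=g(X,W)$ is integrable and, for each pair $x\leq y$ in $A$, $g(x,W)\leq g(y,W)$ almost surely. Then \eqref{eq:key} holds.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $X$, and set $h(x):=\EE[g(x,W)]$, which is finite $\mu$-almost everywhere. By independence, $\EE[Z\given X]=h(X)$ and $\EE[Z\given W]=\int g(y,W)\,\mu(dy)$. For fixed $x$ and $y$, the variable $g(x,W)-g(y,W)$ has a constant sign, which gives the equality in
\begin{align*}
\bigl\|Z-\EE[Z\given W]\bigr\|_1
&\leq\iint\EE\bigl|g(x,W)-g(y,W)\bigr|\,\mu(dx)\,\mu(dy)\\
&=\iint\bigl|h(x)-h(y)\bigr|\,\mu(dx)\,\mu(dy)\\
&\leq 2\,\bigl\|h(X)-\EE[Z]\bigr\|_1.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The implication (c)$\Rightarrow$(b) holds because an increasing representation exists, (b)$\Rightarrow$(a) is Lemma~\ref{lem:param}, and (a)$\Rightarrow$(e) is the $0$-$1$ law. Clearly (e)$\Rightarrow$(d), and (d)$\Rightarrow$(f) with $\varphi_n=\arctan$.

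\medskip
\noindent\emph{Proof of} (f)$\Rightarrow$(c).
Take an increasing representation, fix $n$, and set $Z:=\varphi_n(X_n)$. For $m<n$, the vector $W_m:=(U_{m+1},\dots,U_n)$ is independent of $X_m$. Composing $f_{m+1},\dots,f_n$ and $\varphi_n$, we can write $Z=g_m(X_m,W_m)$. Two trajectories started at time $m$ from points $x\leq y$ almost surely remain in this order, because their positions at each time $k-1$ are independent of $U_k$. Hence $g_m(x,W_m)\leq g_m(y,W_m)$ almost surely. By Lemma~\ref{lem:key} and the Markov property,
\[
\bigl\|Z-\EE[Z\given W_m]\bigr\|_1\leq2\,\bigl\|\EE[Z\given\FF_m]-\EE[Z]\bigr\|_1 .
\]
As $m\to-\infty$, the right-hand side tends to $0$, by reversed martingale convergence and (f). So $Z$ is $\UU_n$-measurable. Since $\varphi_n$ is strictly increasing, so is $X_n$. This holds for all $n$, which proves (c).

\medskip
\noindent\emph{Proof of} 2).
The condition is the case $n=0$ of (d). Conversely, assume it, and define the bounded functions
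\[
\varphi_0:=\arctan,\qquad\varphi_{n-1}:=P_n\varphi_n .
\]
They are strictly increasing, by induction. Indeed, for $x<y$, take $\xi\leq\eta$ with laws $P_n(x,\cdot)$ and $P_n(y,\cdot)$. These laws differ, so $\PP(\xi<\eta)>0$ and
\[
\varphi_{n-1}(x)=\EE[\varphi_n(\xi)]<\EE[\varphi_n(\eta)]=\varphi_{n-1}(y).
\]
By the Markov property, $\varphi_n(X_n)=\EE[\varphi_0(X_0)\given\FF_n]$. Hence $\EE[\varphi_n(X_n)\given\FF_{-\infty}]$ equals $\EE[\varphi_0(X_0)\given\FF_{-\infty}]$, which is constant, and (f) holds.\qed

\medskip
The functions $\varphi_n$ take the place of the iterated Kantorovich metrics in \cite[Proposition 3.12]{JLR}: if the initial metric is $|\varphi_0(x)-\varphi_0(y)|$, then the metric at time $n$ is $|\varphi_n(x)-\varphi_n(y)|$. Condition (f) also shortens the applications.

\begin{example}[Poissonian chain, {\cite[Example 3.4]{JLR}}]
Let $(\lambda_n)_{n\leq0}$ be a decreasing positive sequence. Let $X_n$ be Poisson with mean $\lambda_n$ and, given $X_{n-1}$, binomial with parameters $X_{n-1}$ and $\lambda_n/\lambda_{n-1}$. This process is monotonic. For $m<n$, the variable $\EE[X_n\given\FF_m]=\lambda_nX_m/\lambda_m$ has variance $\lambda_n^2/\lambda_m$, and it converges in $L^2$ to $\EE[X_n\given\FF_{-\infty}]$. If $\lambda_m\to\infty$ as $m\to-\infty$, then (f) holds with $\varphi_n(x)=x$, and $\FF$ is standard. Otherwise the limit is not constant, and $\FF$ is not Kolmogorovian.
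\end{example}

\section{Multidimensional monotonic Markov processes}\label{sec:multi}

We keep the same notation, but $A_n$ is now a Borel subset of $\RR^d$, with $1\leq d\leq\infty$. The $k$-th coordinate of $x$ is written $x(k)$.

\subsection{Monotonicity in several dimensions}

\begin{definition}[{\cite[Definition 4.1]{JLR}}]
The process is \emph{monotonic} if for each $n$ there is a kernel $\Lambda_n$ from $A_{n-1}^2$ to $A_n^2$ with the following property. If $(\xi,\eta)$ has law $\Lambda_n(x,y;\cdot)$, then $\xi$ and $\eta$ have laws $P_n(x,\cdot)$ and $P_n(y,\cdot)$ and, almost surely, for all $k$,
\[
x(k)\leq y(k)\implies\xi(k)\leq\eta(k),\qquad x(k)\geq y(k)\implies\xi(k)\geq\eta(k).
\]
\end{definition}

\subsection{The multidimensional criterion}

The next statement contains Theorems 4.5 and 4.8 of \cite{JLR}. The second of these is derived there from Vershik's standardness criterion, which we do not use.

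\begin{thm}\label{thm:multi}
For a $d$-dimensional monotonic Markov process, conditions (a), (d) and (e) of Theorem~\ref{thm:main} are equivalent. If the process is identifiable, they are also equivalent to the almost sure equality $\LL(X_0\given\FF_{-\infty})=\LL(X_0)$.
\end{thm}

As in \cite{JLR}, we obtain a copy of the process as the limit of successively coupled chains. We start these chains from the laws $\mu_m$ instead of carefully chosen points. They then all have the same marginals, which makes the passage to the limit easy. We use the Lusin--Souslin theorem: a one-to-one Borel map between standard Borel spaces has a Borel image and a Borel inverse \cite[Corollary 15.2]{Kec}.

\begin{proof}
As before, (a)$\Rightarrow$(e)$\Rightarrow$(d). We assume either (d), or identifiability together with the condition on $X_0$, and we prove (a).

\medskip
\noindent\emph{Choice of test functions.}
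There are one-to-one Borel maps $\varphi_n=(\varphi_n^k)_k\colon A_n\to[-2,2]^d$ such that $\EE[\varphi_n(X_n)\given\FF_{-\infty}]$ is constant and
\begin{equation}\label{eq:order}
x(k)\leq y(k)\implies\varphi_n^k(x)\leq\varphi_n^k(y).
\end{equation}
Under (d), apply $\arctan$ to each coordinate. In the identifiable case, do this for $n=0$ and set $\varphi_{n-1}:=P_n\varphi_n$, so that $\varphi_n(X_n)=\EE[\varphi_0(X_0)\given\FF_n]$. If $(\xi,\eta)$ has law $\Lambda_n(x,y;\cdot)$, then $\varphi_{n-1}^k(x)-\varphi_{n-1}^k(y)$ is the mean of $\varphi_n^k(\xi)-\varphi_n^k(\eta)$, whose sign is prescribed by that of $x(k)-y(k)$. So \eqref{eq:order} passes from $n$ to $n-1$. Injectivity does too: $\varphi_{n-1}(x)=\varphi_{n-1}(y)$ forces $\varphi_n(\xi)=\varphi_n(\eta)$ almost surely, hence $\xi=\eta$ almost surely, hence $x=y$.

By reversed martingale convergence, we can choose $0=m_0>m_1>m_2>\cdots$ such that
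\begin{equation}\label{eq:choice}
\bigl\|\EE[\varphi_n^k(X_n)\given\FF_{m_j}]-\EE[\varphi_n^k(X_n)]\bigr\|_1\leq2^{-j}
\qquad\text{for } k\leq\min(j,d),\ n\geq m_{j-1}.
\end{equation}

\medskip
\noindent\emph{Construction of the chains.}
Let $(U_n^j)_{n\leq0,\,j\geq1}$ be independent uniform variables, and let $\UU$ be the filtration of the independent vectors $(U_n^j)_{j\geq1}$. Disintegrate
\[
\Lambda_n(x,y;dz,dz')=P_n(x,dz)\,Q_n(x,y,z;dz').
\]
For $j=1,2,\dots$ in turn, define $(Z_n^j)_{m_j\leq n\leq0}$ by using $U_n^j$ to draw $Z_n^j$ from the law
\[
\begin{cases}
\mu_{m_j}&\text{if } n=m_j,\\
P_n(Z_{n-1}^j,\cdot)&\text{if } m_j<n\leq m_{j-1},\\
Q_n(Z_{n-1}^{j-1},Z_{n-1}^j,Z_n^{j-1};\cdot)&\text{if } n>m_{j-1}.
\end{cases}
\]
Then $Z_n^j$ is a function of the $U_\ell^i$ with $i\leq j$ and $\ell\leq n$. In particular, $U_n^{j+1}$ is independent of $\UU_{n-1}\vee\sigma(Z_n^j)$. By induction on $j$, for $n>m_j$,
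\begin{equation}\label{eq:markov}
\LL(Z_n^j\given\UU_{n-1})=P_n(Z_{n-1}^j,\cdot),\qquad
\LL(Z_n^j,Z_n^{j+1}\given\UU_{n-1})=\Lambda_n(Z_{n-1}^j,Z_{n-1}^{j+1};\cdot).
\end{equation}
It follows that every $Z_n^j$ has law $\mu_n$.

\medskip
\noindent\emph{Convergence.}
Fix $n$ and $k$, take $j$ large enough for \eqref{eq:choice} to apply, and set $D:=\varphi_n^k(Z_n^j)-\varphi_n^k(Z_n^{j+1})$. By \eqref{eq:markov} and \eqref{eq:order}, we have $D\geq0$ on the $\UU_{m_j}$-measurable event $\{Z_{m_j}^j(k)\geq Z_{m_j}^{j+1}(k)\}$, and $D\leq0$ on its complement. With $h:=P_{m_j+1}\cdots P_n\varphi_n^k$, this gives
\[
\|D\|_1=\bigl\|\EE[D\given\UU_{m_j}]\bigr\|_1=\bigl\|h(Z_{m_j}^j)-h(Z_{m_j}^{j+1})\bigr\|_1\leq2\cdot2^{-j},
\]
by \eqref{eq:choice}. So $\varphi_n(Z_n^j)$ converges almost surely, coordinate by coordinate, and the limit has the law of $\varphi_n(X_n)$. By the Lusin--Souslin theorem, this limit is $\varphi_n(Z_n)$ for some $\UU_n$-measurable $Z_n$ with law $\mu_n$.

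\medskip
\noindent\emph{Immersion.}
For every bounded Borel function $\psi$ on $A_n$, we have $\psi(Z_n^j)\to\psi(Z_n)$ in $L^1$. This is a classical argument (see \cite{BEKSY}): the claim holds when $\psi$ is a continuous function of $\varphi_n$, such functions are dense in $L^1(\mu_n)$, and all the variables involved have law $\mu_n$. We can therefore let $j\to\infty$ in $\EE[\psi(Z_n^j)\given\UU_{n-1}]=P_n\psi(Z_{n-1}^j)$, and we obtain
\[
\LL(Z_n\given\UU_{n-1})=P_n(Z_{n-1},\cdot).
\]
Thus $(Z_n)_{n\leq0}$ is a copy of $(X_n)_{n\leq0}$ whose filtration is immersed in $\UU$.
\end{proof}

\end{document}
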